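\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\Supp}{Supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}

\title[First Slopes in Any Given Interval]
{Artin-Schreier Curves with First Slope in Any Given Interval}
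\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in every characteristic $p$ the first Newton slopes of the
curves $y^p-y=x^d$ are dense in $[0,\frac12]$, the whole range open to a
first slope. We also extend the $p$-symmetry criterion of Moore and Zhu,
which detects the slopes $1/n$, to all curves $y^p-y=g(x^e)$. The extension
gives the exact multiplicity and allows several exponents of maximal
$p$-adic weight. In the case treated by Moore and Zhu, the multiplicity is
$p-1$ times the number of tilings of $\Z$ by the digits of the exponent of
maximal weight.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a power $q$ of $p$. All curves are smooth, projective,
geometrically connected and of positive genus. The {\bf slopes} of a curve
over $\F_q$ are the $q$-adic valuations of the reciprocal zeros of its zeta
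function. The least of them, the {\bf first slope}, is a rational number in
$[0,\frac12]$. By Honda-Tate theory every such number is the first slope of
an abelian variety in characteristic $p$. It is not known which of them come
from curves.

We study this question for the Artin-Schreier curves
\[
X_f: y^p-y=f(x),\qquad f\in\F_q[x],\quad \deg f\ge2 .
\]
As usual, we assume that all elements of the set $\Supp(f)$ of exponents are
prime to $p$. Let $s_p(i)$ be the sum of the base $p$ digits of $i$, called
its {\bf weight}, and let $n$ be the maximal weight in $\Supp(f)$. By Moreno
and Moreno \cite{MM95}, the first slope of $X_f$ is at least $1/n$. Scholten
and Zhu \cite{SZ03} refined this for $p>\deg f$. Blache identified the
generic first slope for a given support with its $p$-density \cite{Bl08},
and proved a congruence that governs the corresponding segment of the Newton
polygon \cite{Bl12}. These results start from the support. They do not
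describe the set of values that the first slope takes.

Moore and Zhu \cite[Theorems 1.1 and 6.2]{MZ24} found supports for which
the value can be prescribed. They call an integer $\nu>1$ prime to $p$
{\bf $p$-symmetric} if some carry-free product $\nu w$ equals $(p^k-1)\ell$
with $0<\ell<p^k$. Assuming that $\nu$ is the only exponent of maximal
weight $n$, they show that the first slope is $1/n$ exactly when $\nu$ is
$p$-symmetric. They express its multiplicity as a minimizer height, which
they bound in general and evaluate for $\nu=p^k-1$. This produces the first
slopes $\frac12,\frac13,\frac14,\dots$ in every characteristic.

In this paper we extend their theorem, and we show that the slopes controlled
by the extension are dense in the whole range. For $x\in\Q/\Z$ with
$(p^m-1)x=0$, put
\[
V(x)=\frac1m\sum_{j=0}^{m-1}\{p^jx\},
\]
where $\{\cdot\}\in[0,1)$ is the fractional part. For $e>1$ prime to $p$
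put $\lambda(e)=\min_{0<b<e}V(b/e)$, and put $\lambda(1)=1$. By
Stickelberger's theorem, $\lambda(d)$ is the first slope of $y^p-y=x^d$ for
$d>1$. A {\bf tiling} by the integer $\nu=\sum_j\nu_jp^j$, written in base
$p$, is a sequence $(t_i)_{i\in\Z}$ of nonnegative integers with
\[
\sum_j\nu_jt_{i-j}=p-1\quad\text{for all } i\in\Z .
\]

\begin{theorem}\label{T:criterion}
Let $f(x)=g(x^e)$ with $g\in\F_q[x]$ and $e\ge1$. Let $n$ be the maximal
weight in $\Supp(g)$, let $\nu$ be the largest element of $\Supp(g)$ of
weight $n$, and put
\[
t(\nu,e)=\#\Big\{0<b<e\nu \;\Big|\; V\Big(\frac b{e\nu}\Big)=\frac{\lambda(e)}n\Big\}.
\]
Then the first slope of $X_f$ is at least $\lambda(e)/n$.
\begin{enumerate}
\item The multiplicity of the slope $\lambda(e)/n$ is $p-1$ times the
stable rank of the matrix $\sM(g,e)$ of Definition \ref{D:matrix}. It
depends only on $e$ and the terms of $g$ of weight $n$.
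\item If $\nu$ is the only element of $\Supp(g)$ of weight $n$, this
multiplicity equals $(p-1)\,t(\nu,e)$. For arbitrary $g$, the multiplicity
for $X_{\alpha f}$ is at least $(p-1)\,t(\nu,e)$ for all but finitely many
$\alpha\in\overline\F_p^{\,*}$.
\item For $\nu>1$, the number $t(\nu,1)$ is the number of tilings by $\nu$.
It is positive if and only if $\nu$ is $p$-symmetric.
\end{enumerate}
\end{theorem}

The case $e=1$ contains \cite[Theorem 1.1]{MZ24}, since $p^k-1$ has exactly
$k$ tilings. If $n\mid p-1$, every $\nu$ of weight $n$ has a constant
tiling. Hence \cite[Corollary 1.2]{MZ24} holds without its uniqueness
hypothesis for all but finitely many scalar multiples of $f$. Exceptional
scalars do occur in (2): for $p=2$, the polynomial
$x^{21}+x^{19}+x^{13}+x^7+x^3$ of \cite[Remark 6.3]{MZ24} gives first slope
$\frac12$, although $21$ is $2$-symmetric.

Our main result concerns the values that arise when $e$ varies.

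\begin{theorem}\label{T:dense}
For every prime $p$, the first slopes of the curves $y^p-y=x^d$ over $\F_p$,
with $d>1$ prime to $p$, are dense in $[0,\frac12]$.
\end{theorem}

Equivalently, the $p$-densities of one-element sets are dense in
$[0,\frac12]$. The exponents in our proof are given by an explicit formula,
and their first slopes approach the numbers $\frac14(1+\varphi(v)/v)$ with
$v$ odd (Theorem \ref{T:limit}). The difficulty is the lower bound. The
weight bound is at most $\frac13$ once $n\ge3$, so we replace it by an
entropy argument. Together, the two theorems also give large families.

\begin{corollary}\label{C:families}
Let $n\ge2$ and let $J\subseteq(0,\frac1{2n})$ be a nonempty open interval.
There are $e$ and $\nu$ such that the curves
\[
y^p-y=x^{e\nu}+h(x^e),\qquad h\in\overline\F_p[x],\quad
s_p(i)<n \text{ for all } i\in\Supp(h),
\]
all have the same first slope, with the same multiplicity, and this slope
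lies in $J$.
\end{corollary}

For $n\ge3$, both the genus and the number of free coefficients in this
family are unbounded.

\begin{remark*}
The strongest statement one could hope for is that every rational number in
$(0,\frac12]$ is the first slope of some $X_f$. We do not prove this.
Theorem \ref{T:dense} determines only the closure of the set of first slopes.
\end{remark*}

\begin{remark*}
Part (1) of Theorem \ref{T:criterion} is an explicit form, for the
polynomials $g(x^e)$, of Blache's congruence \cite[Theorem 1]{Bl12}. Our
matrix can be written down without first finding the minimal support.
The link between $p$-symmetry and tilings is noted in
\cite[Remark 4.2]{MZ24}. Section \ref{S:entropy} uses the principle that a
distribution whose entropy does not grow under addition is built from cosets
of subgroups. This principle appears in work of Lindenstrauss, Meiri and
Peres \cite{LMP99} and of Tao \cite{Ta10}, and it underlies Ar{\i}kan's
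polarization \cite{Ar09}. We prove the form that we need, using an energy
increment as in \cite{Ta06}.
\end{remark*}

\noindent{\bf Organization of the paper:}
Section \ref{S:digits} treats the function $V$ and tilings. Section
\ref{S:entropy} proves a key lemma on averages over a torus. Section
\ref{S:exponents} uses it to construct exponents whose first slopes are dense
in $[\frac14,\frac12]$. Section \ref{S:dwork} contains the $p$-adic
estimates. The results stated above are proved in Section \ref{S:proof}.

\section{Digit averages and tilings}\label{S:digits}

For $0<U<p^m-1$, multiplication by $p$ modulo $p^m-1$ rotates the digits of
$U$. Hence
\begin{equation}\label{E:V}
V\Big(\frac U{p^m-1}\Big)=\frac{s_p(U)}{m(p-1)} .
\end{equation}
Also $V(px)=V(x)$, and $V(x)+V(-x)=1$ for $x\ne0$. The reciprocal zeros of
the zeta function of a monomial curve are given by Gauss sums, so
Stickelberger's theorem takes the following form (see
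\cite[Introduction and \S1.3]{Bl08}).

\begin{proposition}\label{P:stick}
Let $d>1$ be prime to $p$ and $\alpha\ne0$. The slopes of
$y^p-y=\alpha x^d$ are the numbers $V(b/d)$ for $0<b<d$, each taken $p-1$
times.
\end{proposition}

\begin{proposition}\label{P:tilings}
Let $\nu>1$ be prime to $p$, of weight $n$. Then $t(\nu,1)$ is the number of
tilings by $\nu$, and a tiling exists if and only if $\nu$ is $p$-symmetric.
\end{proposition}

\begin{proof}
Let $(t_i)$ be a sequence of nonnegative integers of period $m$, and put
$U=\sum_{i=0}^{m-1}t_ip^i$. We claim that it is a tiling if and only if
\begin{equation}\label{E:tile}
\nu U\equiv0 \pmod{p^m-1}\quad\text{and}\quad n\sum_{i=0}^{m-1}t_i=m(p-1).
\end{equation}
With $c_i=\sum_j\nu_jt_{i-j}$, these conditions say that
$\sum_{i<m}c_ip^i\equiv0$ and $\sum_{i<m}c_i=m(p-1)$. They hold for a
tiling. Conversely, assume that they hold, and perform carries cyclically on
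$(c_i)_{i\in\Z/m}$. Each carry preserves the congruence, lowers the sum by
$p-1$ and keeps it positive. The process must end at $(p-1,\dots,p-1)$, whose
sum is $m(p-1)$. So no carry took place, which proves the claim.

A tiling has $t_i\le p-1$ and satisfies a recurrence that can be solved in
both directions. It is therefore periodic, by the pigeonhole argument of
\cite{Ne77}. The map $(t_i)\mapsto U/(p^m-1)$ is a bijection from periodic
digit sequences, other than the constants $0$ and $p-1$, to nonzero elements
of $\Q/\Z$ of order prime to $p$. Since $n\ge2$, neither constant is a
tiling. The first assertion now follows from \eqref{E:V} and \eqref{E:tile}.

Given a tiling, take a period $m$ with $p^m>\nu$. Then $\nu U$ is carry-free
and equals $(p^m-1)\ell$ with $0<\ell<p^m$. Conversely, let
$\nu w=(p^k-1)\ell$ be carry-free with $0<\ell<p^k$. Then
$ns_p(w)=s_p((p^k-1)\ell)=k(p-1)$. Let $t_i$ be the sum of the digits of $w$
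in positions congruent to $i$ modulo $k$. This sequence satisfies
\eqref{E:tile} with $m=k$.
\end{proof}

\begin{example}\label{Ex:geom}
Let $n\ge2$ and $\nu=1+p^m+\dots+p^{(n-1)m}$.
\begin{enumerate}
\item A tiling by $\nu$ has period $nm$. It amounts to choosing, for each
residue class modulo $m$, a list of $n$ nonnegative integers with sum $p-1$.
So $t(\nu,1)=\binom{p+n-2}{n-1}^m$.
\item Suppose that $e>1$ and $p^m\equiv1\pmod e$. Choose $b/e=U/(p^m-1)$ in
$(0,1)$ with $V(b/e)=\lambda(e)$. Then $b/(e\nu)=U/(p^{mn}-1)$, so
$V(b/(e\nu))=\lambda(e)/n$ by \eqref{E:V}. Hence $t(\nu,e)>0$.
\end{enumerate}
\end{example}

\section{An averaging problem on a torus and its lower bound}\label{S:entropy}

Let $\T=\R/\Z$ and $\psi(x)=\exp(2\pi\sqrt{-1}\,x)$. Characters of a torus
are continuous homomorphisms to $\T$, and the Fourier coefficients of a
measure $\rho$ are $\hat\rho(\chi)=\int\psi\circ\chi\,d\rho$. Let $\Phi_m$ be
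the $m$-th cyclotomic polynomial. For an abelian group $C$ and a monic
divisor $P\in\Z[T]$ of $T^m-1$, put
\[
C(P)=\{x\in C^{\Z/m}\mid P(T)x=0\}=\operatorname{Hom}(\Z[T]/P,\,C),
\]
where $T$ acts as the shift $(Tx)_i=x_{i+1}$. Any $\deg P$ consecutive
coordinates identify $C(P)$ with $C^{\deg P}$. In particular $\T(P)$ is a
torus.

Fix an odd squarefree integer $v>1$, and put
\[
\Psi_v=\frac{T^v-1}{\Phi_v},\quad S=\T(\Phi_v),\quad A=\T(\Psi_v),\quad
B=S\times A,\quad \theta_v=\frac14\Big(1+\frac{\varphi(v)}v\Big).
\]
The torus $B$ has dimension $v$. Its {\bf rows} are the $2v$ characters
$\xi_{i,\pm}(s,h)=s_i\pm h_i$, for $i\in\Z/v$. The {\bf cost} of $x\in B$ is
\[
c(x)=\frac1{2v}\sum_{i,\pm}\{\xi_{i,\pm}(x)\}.
\]
This function is bounded and lower semicontinuous.

\begin{lemma}\label{L:rows}
Let $\rho$ be a probability measure on $B$. Suppose that
$|\hat\rho(\chi)|\in\{0,1\}$ for all $\chi\in\hat B$, and that
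$\hat\rho(\chi)=0$ for all nonzero $\chi\in\hat S\subset\hat B$. Then at
least $v+\varphi(v)$ rows are uniformly distributed on $\T$ under $\rho$. In
particular $\int c\,d\rho\ge\theta_v$.
\end{lemma}

\begin{proof}
The characters with $|\hat\rho(\chi)|=1$ are those that are constant almost
everywhere, so they form a subgroup. Let $\Lambda$ be its saturation in
$\hat B=\Z[T]/\Phi_v\oplus\Z[T]/\Psi_v$. Every character outside $\Lambda$
is uniformly distributed. Since $\Lambda\cap\hat S=0$, the rank of $\Lambda$
is at most $v-\varphi(v)$.

We have $\xi_{i,\pm}=(T^i,\pm T^i)$. The group $\Lambda$ cannot contain both
$\xi_{i,+}$ and $\xi_{i,-}$, because their sum is a nonzero element of
$\hat S$. As $v$ is odd, $\hat B/2\hat B=\F_2[T]/(T^v-1)$, and $\xi_{i,\pm}$
reduces to the basis element $T^i$. So the rows in $\Lambda$ are linearly
independent, and there are at most $v-\varphi(v)$ of them.
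\end{proof}

The next lemma shows that many cyclotomic relations force nearly the same
bound, with no hypothesis on the $A$-component beyond invariance.

\begin{keylemma}\label{L:key}
For every $\varepsilon>0$ there is $R_0=R_0(p,v,\varepsilon)$ with the
following property. Let $w$ be odd and squarefree, with
$R:=\sum_{r\mid w}1/r\ge R_0$, where $r$ runs over primes. Let
$X=(X_b)_{b\in\Z/w}$ be a random element of
$B(\Phi_w)=S(\Phi_w)\times A(\Phi_w)$ such that
\begin{enumerate}
\item its law is invariant under the shift in $b$ and under multiplication
by $p$;
\item its component in $S(\Phi_w)$ is Haar distributed.
\end{enumerate}
Then $\E\,c(X_0)\ge\theta_v-\varepsilon$.
\end{keylemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $R\to\infty$. All
limits and $o(1)$ terms refer to this sequence. We may assume that the law of
$X_0$ converges weakly to a measure $\mu$ on $B$. By lower semicontinuity,
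$\int c\,d\mu\le\theta_v-\varepsilon$. We shall contradict this by showing
that $\mu$ is an average of measures as in Lemma \ref{L:rows}. Below, $H$ and
$I$ denote Shannon entropy and mutual information, in base $p$.

\smallskip
\emph{Step 1: truncation.}
Identify $S(\Phi_w)$ and $A(\Phi_w)$ with powers of $\T$. Round each
coordinate of $X$ down to a multiple of $p^{-L}$, and then apply an
independent uniformly random shift in $b$. The result $X'$ is a $p^L$-torsion
point of $B(\Phi_w)$. Its law is shift invariant, and its first component is
uniform on the $p^L$-torsion of $S(\Phi_w)$. After multiplication by $p^j$
the rounding error is $O_{v,w}(p^{j-L})$. By (1), we can therefore let
$L\to\infty$ so fast that the law of $p^jX'_0$ converges to $\mu$, where $j$
is independent of $X'$ and uniform in $\{0,\dots,L-1\}$.

\smallskip
\emph{Step 2: nearly independent slices.}
Let $r_1,r_2,\dots$ be the prime factors of $w$. Let $\Gamma_i\subseteq\Z/w$
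be the subgroup of order $w_i=r_1\cdots r_i$, and put
$\eta_i=H(X'|_{\Gamma_i})/(\varphi(w_i)L)$. We have $\eta_0\le v$ and
$\eta_i\ge0$. Hence some $i$ satisfies
\[
(r_i-1)(\eta_{i-1}-\eta_i)\le\delta:=v/R .
\]
Put $r=r_i$, $w'=w_{i-1}$, $\Gamma=\Gamma_{i-1}$, $N=\varphi(w')L$ and
$Y=X'|_\Gamma$. The array $X'|_{\Gamma_i}$ consists of the slices
$Y_a=(X'_{b+aw/r})_{b\in\Gamma}$ for $1\le a\le r$. Each slice has the law of
$Y$. Their sum is zero, since $\Phi_w$ divides $\sum_aT^{aw/r}$. The choice
of $i$ says that
\[
(r-1)H(Y)-H(Y_1,\dots,Y_r)\le\delta N .
\]
Any $r-1$ slices determine the remaining one. So the mutual information
between one slice and any $r-2$ others is at most $\delta N$. With
$Z=\sum_{a\ge4}Y_a$, we obtain $Y_1+Y_2+Y_3+Z=0$ and
\begin{equation}\label{E:indep}
I(Y_1;Y_2,Z),\quad I(Y_3;Y_2,Z),\quad I(Y_2;Z)\ \le\ \delta N .
\end{equation}

\smallskip
\emph{Step 3: a stable conditioning.}
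Let $\omega=(b,j)$ be uniform on $\Gamma\times\{0,\dots,L-1\}$ and
independent of all other variables. For an array $Y^*\in B^\Gamma$, write
$Y^*(\omega)=p^jY^*_b$. For a finite-valued random variable $W$, put
\[
M_\chi(Y^*|W)=\E\big[\psi(\chi(Y^*(\omega)))\,\big|\,W,\omega\big].
\]
Fix weights $\beta_\chi>0$, for $\chi\in\hat B$, with sum $1$. Define
\[
\Theta(\kappa)=\sup\Big\{\sum_\chi\beta_\chi\|M_\chi(Y|W)\|_2^2
\ \Big|\ I(Y;W)\le\kappa N\Big\},
\]
where $W$ runs over all finite-valued variables jointly distributed with $Y$.
The function $\Theta$ is nondecreasing, with values in $[0,1]$.

Let $K=\lfloor\frac12\log_4(1/\delta)\rfloor$, which tends to infinity. One
of the numbers $\kappa=\delta,4\delta,\dots,4^{K-1}\delta$ satisfies
$\Theta(4\kappa)-\Theta(\kappa)\le1/K$. Note that
$\delta\le\kappa\le\sqrt\delta$. Fix $W$ with $I(Y;W)\le\kappa N$ that attains
$\Theta(\kappa)$ to within $1/K$.

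Suppose that $(Y^*,W^*)$ has the law of $(Y,W)$, that $W'$ determines $W^*$,
and that $I(Y^*;W')\le4\kappa N$. Conditional expectation is an orthogonal
projection, so
\begin{equation}\label{E:stable}
\sum_\chi\beta_\chi\|M_\chi(Y^*|W')-M_\chi(Y^*|W^*)\|_2^2\le2/K=o(1).
\end{equation}
From now on we abbreviate $M_\chi=M_\chi(Y|W)$.

\smallskip
\emph{Step 4: for each fixed $\chi\in\hat B$,}
\begin{equation}\label{E:01}
\E\big[\,|M_\chi|^2(1-|M_\chi|^2)\big]=o(1).
\end{equation}
Given $X'$, draw $W_1,W_2,W_3$ independently, with $W_a$ following the
conditional law of $W$ given $Y=Y_a$. Then
\[
I(X';W_1,W_2,W_3)\le\sum_{a=1}^3\big(H(W_a)-H(W_a|Y_a)\big)\le3\kappa N .
\]
Let $U=(W_1,W_2,W_3,Z)$. By the chain rule and \eqref{E:indep},
\[
I(Y_1;U,Y_2),\quad I(Y_3;U,Y_2),\quad I(Y_2;U)\ \le\ 4\kappa N .
\]
Thus \eqref{E:stable} applies in each of these three cases.

Put $\zeta_a=\psi(\chi(Y_a(\omega)))$, $\zeta=\psi(\chi(Z(\omega)))$ and
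$m_a=M_\chi(Y_a|W_a)$. Then $\bar\zeta_3=\zeta_1\zeta_2\zeta$. Taking
expectations conditional on $(U,Y_2,\omega)$ gives
$\bar m_3=m_1\zeta_2\zeta+o(1)$ in $L^2$. Taking expectations of this
conditional on $(U,\omega)$ gives $\bar m_3=m_1m_2\zeta+o(1)$. Each $m_a$ has
the law of $M_\chi$. By the Cauchy-Schwarz inequality,
\[
\E|M_\chi|^2=\E|m_1m_2|^2+o(1)\le\E|M_\chi|^4+o(1),
\]
which is \eqref{E:01}.

\smallskip
\emph{Step 5: for each fixed nonzero $\chi\in\hat S$,}
\begin{equation}\label{E:source}
\E|M_\chi|=o(1).
\end{equation}
Write $\chi=n_0\chi_0$ with $n_0\ge1$ and $\chi_0$ primitive. Let
$\Delta=\{aw/w'\mid0\le a<\varphi(w')\}\subseteq\Gamma$. The monomials $T^b$
with $b\in\Delta$ extend to a $\Z$-basis of $\Z[T]/\Phi_w$, because they form
a basis of the ring of integers of a subfield. By Step 1, the $\chi_0(Y_b)$
with $b\in\Delta$ are therefore independent and uniform on $p^{-L}\Z/\Z$.
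That is, their $N$ base $p$ digits are independent and uniform. The same
holds for each translate of $\Delta$ in $\Gamma$.

Fix $m$ with $p^m>n_0$. For $0\le j\le L-m$, let $D_{b,j}$ be the block of
digits of $\chi_0(Y_b)$ in places $j+1,\dots,j+m$. The blocks with
$b\in\Delta$ and $j$ in a fixed class modulo $m$ are independent. Hence
\[
\sum_{b\in\Delta}\sum_{j}I(D_{b,j};W)\le m\,I(Y;W)\le m\kappa N .
\]
Averaging over translates of $\Delta$, we see that the mean of
$I(D_{b,j};W)$ over all $(b,j)$ is $o(1)$. By Pinsker's inequality, the law
of $D_{b,j}$ given $W$ is on average within $o(1)$ of uniform in total
variation. Now $\psi(\chi(p^jY_b))$ is within $2\pi n_0p^{-m}$ of a function
of $D_{b,j}$ that has mean zero under the uniform law. The values $j>L-m$
have probability $o(1)$. So $\limsup\E|M_\chi|\le2\pi n_0p^{-m}$. As $m$ is
arbitrary, \eqref{E:source} follows.

\smallskip
\emph{Step 6: passage to the limit.}
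The conditional law of $Y(\omega)$ given $(W,\omega)$ is a random probability
measure on $B$. Its Fourier coefficients are the $M_\chi$, and its mean
converges to $\mu$ by Step 1. The space of probability measures on $B$ is
compact and metrizable. So along a subsequence this random measure converges
in distribution to a random measure $\rho$ with mean $\mu$. By \eqref{E:01}
and \eqref{E:source}, $\rho$ almost surely satisfies the hypotheses of Lemma
\ref{L:rows}. Therefore $\int c\,d\mu=\E\int c\,d\rho\ge\theta_v$, a
contradiction.
\end{proof}

\section{Exponents with first slope near a prescribed value}\label{S:exponents}

We keep the notation of Section \ref{S:entropy}. Fix an odd squarefree $w>1$
prime to $v$, and put
\[
u=vw,\qquad P(T)=\Phi_w(T^v)/\Phi_u(T).
\]
The polynomial $P$ divides $T^u-1$ and has no real zeros. Identify
$\Z/v\times\Z/w$ with $\Z/u$ by $(i,b)\mapsto iw+bv$. Then
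\[
S(\Phi_w)=\T(\Phi_u),\qquad A(\Phi_w)=\T(P),
\]
since in each case the two sides are subtori of $\T^{\Z/u}$ with the same Lie
algebra.

\subsection{Auxiliary primes}

\begin{definition}
A prime $\ell\equiv1\pmod u$ different from $p$ is {\bf admissible} if,
modulo $\ell$, the order of $p^{(\ell-1)/u}$ is $u$ and the order of $p$
exceeds $\ell^{1/3}$. For such $\ell$ put
\[
k=\frac{\ell-1}u+\ell(\ell-1),\qquad Q=p^k,\qquad d_\ell=\ell\,P(-Q).
\]
\end{definition}

\begin{lemma}\label{L:primes}
There are infinitely many admissible primes.
\end{lemma}

\begin{proof}
Let $K$ be the $u$-th cyclotomic field. For an odd prime $r$, the number $p$
is not an $r$-th power in $K$, because $\Q(p^{1/r})/\Q$ is not normal. So
$K(p^{1/u})/K$ is cyclic of degree $u$. By Chebotarev's theorem, the primes
$\ell\equiv1\pmod u$ for which $p^{(\ell-1)/u}$ has order $u$ have positive
density. The primes modulo which $p$ has order at most $x^{1/3}$ divide
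$\prod_{m\le x^{1/3}}(p^m-1)$, so there are only $O(x^{2/3})$ of them.
\end{proof}

We use the following theorem of Bourgain, Glibichuk and Konyagin
\cite{BGK06}. For each $\delta>0$ there is $\delta'>0$ such that
$\sum_{x\in G}\psi(bx/\ell)=O(|G|\ell^{-\delta'})$, uniformly for primes
$\ell$, subgroups $G\subseteq\F_\ell^*$ with $|G|>\ell^\delta$, and $b$ prime
to $\ell$.

The integer $Q$ has order $u$ modulo $\ell$. So each
$\sigma\in\frac1\ell\Z/\Z$ gives a point
$\bs(\sigma)=(Q^a\sigma)_{a\in\Z/u}$ of $\T(\Phi_u)$.

\begin{lemma}\label{L:equi}
Let $\ell\to\infty$ through admissible primes, and for each $\ell$ choose a
nonzero $\sigma\in\frac1\ell\Z/\Z$. Then the points $p^j\bs(\sigma)$ become
equidistributed in $\T(\Phi_u)$, whether $j$ runs over a full period or over
$0\le j<k$.
\end{lemma}

\begin{proof}
A nonzero character of $\T(\Phi_u)$ is given by some $D\in\Z[T]$ prime to
$\Phi_u$, and its value at $\bs(\sigma)$ is $D(Q)\sigma$. This is nonzero
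unless $\ell$ divides the resultant of $D$ and $\Phi_u$. Apply the theorem
above to $G=\langle p\rangle$, and use Weyl's criterion. The range $0\le j<k$
contains at least $\ell$ full periods, so the incomplete period is negligible.
\end{proof}

\subsection{The first slope for the exponent \texorpdfstring{$d_\ell$}{d}}

\begin{theorem}\label{T:limit}
Let $\varepsilon>0$. Suppose that all prime factors $r$ of $w$ exceed
$1/\varepsilon$, and that $\sum_{r\mid w}1/r\ge R_0(p,v,\varepsilon)$. Then
$|\lambda(d_\ell)-\theta_v|\le2\varepsilon$ for all large admissible $\ell$.
\end{theorem}

\begin{proof}
The integer $P(-Q)$ divides $Q^u+1$, which is prime to $p$ and is congruent
to $2$ modulo $\ell$. So each $x\in\frac1{d_\ell}\Z/\Z$ is uniquely a sum
$x=\sigma+y$ with $\ell\sigma=0$ and $P(-Q)y=0$. Put $\bs=\bs(\sigma)$ and
$\bh=((-Q)^ay)_{a\in\Z/u}$. As $y$ varies, $\bh$ runs over the kernel of
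$T+Q$ on $\T(P)$.

We have $Q^ax=\bs_a+(-1)^a\bh_a$. Since $u$ is odd and $Q^{2u}x=x$,
\begin{equation}\label{E:Vrows}
V(x)=\frac1{2uk}\sum_{j=0}^{k-1}\sum_{a\in\Z/u}\sum_\pm
\{p^j(\bs_a\pm\bh_a)\}
=\frac1{wk}\sum_{j=0}^{k-1}\sum_{b\in\Z/w}c\big(p^j(\bs,\bh)_b\big),
\end{equation}
where on the right $(\bs,\bh)$ is viewed as a point of $B(\Phi_w)$.

\smallskip
\emph{Lower bound.}
For each $\ell$ choose $x\ne0$ with $V(x)=\lambda(d_\ell)$. If $\sigma=0$,
then $Q^ux=-x$, and so $V(x)=\frac12\ge\theta_v$. Suppose that $\sigma\ne0$.
Let $X$ be uniformly distributed on the finite set
$\{p^j(\bs,\pm\bh)\mid j\ge0\}$. Its law is invariant under multiplication by
$p$. It is also invariant under $T$, because $T(\bs,\bh)=Q(\bs,-\bh)$. In
particular it is invariant under the shift in $b$, which is $T^v$. By
\eqref{E:Vrows}, $\E\,c(X_0)=V(x)$.

By Lemma \ref{L:equi}, every weak limit of these laws as $\ell\to\infty$
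satisfies the hypotheses of Key Lemma \ref{L:key}. As $c$ is lower
semicontinuous, $\liminf\lambda(d_\ell)\ge\theta_v-\varepsilon$.

\smallskip
\emph{Upper bound.}
We take $\sigma=1/\ell$ and choose $\bh$ so that many rows are small and
positive. Since $\deg\Psi_v=v-\varphi(v)$, there is a continuous homomorphism
$\mathcal L:S\to A$ with $(\mathcal Ls)_i=-s_i$ for $0\le i<v-\varphi(v)$.
Call the rows $\xi_{i,+}$ with these $i$ {\bf special}. They vanish on the
graph of $\mathcal L$. By Lemma \ref{L:rows}, applied to Haar measure on the
graph, each of the other $v+\varphi(v)$ rows is a nonzero character of the
graph. Applying $\mathcal L$ for each $b$ gives a map
$\mathcal L:\T(\Phi_u)\to\T(P)$.

Next we construct a mostly positive vector in $\R(P)$. Let $r_1<r_2<\cdots$
be the prime factors of $w$, and write $b\in\Z/w$ as
$(b_1,b_2,\dots)\in\prod_m\Z/r_m$. Choose surjective maps of sets
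$\pi_m:\Z/r_m\to\Z/r_1$, with $\pi_1$ the identity. Put
\[
z_b=\frac{1-r_1\mathbf 1[\sum_m\pi_m(b_m)=0]}{\prod_m\#\pi_m^{-1}(\pi_m(b_m))}.
\]
The sum of $z_b$ over any one coordinate $b_m$ is zero. So $z$ is killed by
the polynomials $(T^w-1)/(T^{w/r_m}-1)$, and hence by their greatest common
divisor $\Phi_w$. Moreover $z_b>0$ except for a proportion $1/r_1$ of the
indices $b$. Since $\Psi_v(1)=0$, the array $\mathbf z_{(i,b)}=z_b$ lies in
$\R(P)$.

There is a constant $C$, independent of $\ell$, such that every point of
$\T(P)$ is within $C/Q$ of the kernel of $T+Q$ in the sup norm. Indeed, lift
the point to $\tilde x\in\R(P)$, and choose $\mathbf n$ in the lattice
$\Z(P)$ at bounded distance from $(T+Q)\tilde x$. Then $(T+Q)^{-1}\mathbf n$
is as required, because $\|(T+Q)^{-1}\|\le1/(Q-1)$. Rescale $\mathbf z$ so
that its positive entries exceed $C$. Choose $\bh$ in the kernel within $C/Q$
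of $\mathcal L\bs+\mathbf z/Q$.

We now compute the average over $j$ in \eqref{E:Vrows}, for each row and
each $b$.
\begin{itemize}
\item For a special row with $z_b>0$, the value at $(\bs,\bh)_b$ has
fractional part $O(1/Q)$. The average is at most
$\frac1k\sum_{j<k}O(p^{j-k})=o(1)$.
\item For a special row with $z_b<0$, the average is at most $1$. Such pairs
form a proportion at most $1/r_1<\varepsilon$ of all pairs.
\item For any other row, the value is $\chi(\bs)+O(1/Q)$, where $\chi$ is a
fixed nonzero character of $\T(\Phi_u)$. By Lemma \ref{L:equi}, the points
$p^j\chi(\bs)+O(p^{j-k})$ with $0\le j<k$ become equidistributed in $\T$. The
average is $\frac12+o(1)$.
\end{itemize}
Hence $\lambda(d_\ell)\le V(x)\le\theta_v+\varepsilon+o(1)$.
\end{proof}

\section{\texorpdfstring{$p$}{p}-adic estimates of the Fredholm determinant}
\label{S:dwork}

Let $f=g(x^e)$ and $n$ be as in Theorem \ref{T:criterion}. Write
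$g=\sum_\kappa a_\kappa x^\kappa$ and $q=p^a$, and put
$\lambda_0=\lambda(e)/n$. Since $\deg f\ge2$, we have $\lambda_0<1$.

\subsection{A matrix of carry-free sums}

For $1\le b\le e$, let $b^+\in\{1,\dots,e\}$ be congruent to $pb$ modulo $e$,
and put $z(b)=(pb-b^+)/e\in\{0,\dots,p-1\}$. Put $V_b=V(b/e)$ for $b<e$, and
$V_e=1$. Then $\lambda(e)=\min_bV_b$. Write each integer $i\ge1$ as
$i=ei'+\bar\imath$ with $1\le\bar\imath\le e$.

\begin{definition}\label{D:matrix}
Fix an integer $D\ge\deg f$. Let $\sM=\sM(g,e)$ be the $D\times D$ matrix
over $\F_q$ whose $(i,j)$ entry is zero unless $V_{\bar\imath}=\lambda(e)$
and $\bar\jmath=\bar\imath^{\,+}$. In that case the entry is
\[
\sM_{ij}=\sum_{\bt}\ \prod_\kappa\frac{a_\kappa^{t_\kappa}}{t_\kappa!}.
\]
Here $\kappa$ runs over the elements of $\Supp(g)$ of weight $n$, and
$\bt=(t_\kappa)$ runs over the tuples of nonnegative integers for which
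\begin{equation}\label{E:sum}
j'+\sum_\kappa t_\kappa\kappa=pi'+z(\bar\imath)
\end{equation}
holds without carries in base $p$. The term $t_\kappa\kappa$ counts as
$t_\kappa$ summands. The {\bf stable rank} of $\sM$ is the rank of
$\sM^{(p^{m-1})}\cdots\sM^{(p)}\sM$ for any $m\ge D$, where the exponents act
on the entries.
\end{definition}

Every $\kappa$ has a nonzero last digit. So the absence of carries forces
$|\bt|:=\sum t_\kappa\le p-1$, and the factorials are invertible.

\subsection{Reduction of the Dwork operator}

Let $E(x)\in\Z_p[[x]]$ be the Artin-Hasse exponential. Its coefficient of
$x^t$ is $1/t!$ for $t<p$. Let $\gamma$ be a zero of $\log E$ of $p$-adic
valuation $1/(p-1)$, and normalize $v_\gamma(\gamma)=1$. Let $\hat a_\kappa$
be the Teichm\"uller lift of $a_\kappa$, and let $\tau$ be the lift of
Frobenius that fixes $\gamma$. Put
\[
\sum_NF_Nx^N=\prod_\kappa E(\gamma\hat a_\kappa x^{e\kappa}),\qquad
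\sA=(F_{pi-j})_{i,j\ge1},
\]
and $C(s)=\det(1-s\sA^{\tau^{a-1}}\cdots\sA^\tau\sA)$. By Dwork's trace
formula, the slopes of $X_f$ are the $q$-adic slopes of $C(s)$ that are less
than $1$, each repeated $p-1$ times. See \cite{Bo66}, \cite[\S1]{Bl12} or
\cite[\S\S5--6]{MZ24}.

\begin{proposition}\label{P:dwork}
All $q$-adic slopes of $C(s)$ are at least $\lambda_0$. The multiplicity of
$\lambda_0$ is the stable rank of $\sM$, for any choice of $D\ge\deg f$.
\end{proposition}

\begin{proof}
The mean of $z(b)$ over a cycle of the permutation $b\mapsto b^+$ is
$(p-1)V_b$. Hence there are rational numbers $\omega(b)$ with
$z(b)=(p-1)V_b+\omega(b)-\omega(b^+)$. Put
$\Omega(i)=(s_p(i')+\omega(\bar\imath))/n$.

The coefficient $F_{pi-j}$ vanishes unless $\bar\jmath=\bar\imath^{\,+}$. In
that case it is a sum of integral multiples of $\gamma^{|\bt|}$, one for each
solution $(t_\kappa)_{\kappa\in\Supp(g)}$ of \eqref{E:sum}, with carries and
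all weights now allowed. Since $s_p$ is subadditive,
\[
n|\bt|\ge\sum_\kappa t_\kappa s_p(\kappa)\ge z(\bar\imath)+s_p(i')-s_p(j').
\]
Therefore $|\bt|\ge(p-1)\lambda_0+\Omega(i)-\Omega(j)$. Equality holds
exactly when only exponents of weight $n$ are used, there is no carry, and
$V_{\bar\imath}=\lambda(e)$.

Adjoin a suitable root of $\gamma$, fixed by $\tau$. The matrix
\[
\tilde\sA_{ij}=\gamma^{\Omega(j)-\Omega(i)-(p-1)\lambda_0}F_{pi-j}
\]
is then integral, and its upper left $D\times D$ block reduces to $\sM$.

Each coefficient of $C(s)$ is a signed sum of products of conjugates of
entries of $\sA$, taken along closed paths of indices. This sum converges
because $v_\gamma(F_N)\ge N/D$. The terms $\Omega(i)$ cancel along closed
paths. Hence $C(s)=\tilde C(\gamma^{a(p-1)\lambda_0}s)$, where $\tilde C$ is
the integral power series formed in the same way from $\tilde\sA$. The factor
$\gamma^{a(p-1)\lambda_0}$ has $q$-adic valuation $\lambda_0$. So all slopes
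are at least $\lambda_0$, and the multiplicity of $\lambda_0$ is the degree
of the reduction of $\tilde C$.

Suppose that the largest index $i$ on a closed path exceeds $D$, and let $j$
be the next index on the path. Then $pi-j>(p-1)D$, so every solution of
\eqref{E:sum} has $|\bt|\ge p$ and has a carry. Thus $\tilde\sA_{ij}$ reduces
to zero. It follows that $\tilde C(s)$ reduces to
$\det(1-s\sM^{(p^{a-1})}\cdots\sM^{(p)}\sM)$. The degree of this polynomial
is the stable rank of $\sM$.
\end{proof}

\section{Proofs of the main theorems and their application}\label{S:proof}

\subsection{The criterion and the multiplicity}

\begin{proof}[Proof of Theorem \ref{T:criterion}]
The lower bound and part (1) follow from Proposition \ref{P:dwork}. Part (3)
is Proposition \ref{P:tilings}.

Suppose that $\nu$ is the only exponent of weight $n$. By (1), the
multiplicity of $\lambda(e)/n$ is the same for $f$ as for $a_\nu x^{e\nu}$.
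By Proposition \ref{P:stick}, it equals $(p-1)t(\nu,e)$.

In general, put
$g_\beta(x)=\sum_{s_p(\kappa)=n}a_\kappa\beta^{\nu-\kappa}x^\kappa$, so that
$g_0=a_\nu x^\nu$. The stable rank of $\sM(g_\beta,e)$ is the rank of a
matrix whose entries are polynomials in $\beta$. For all but finitely many
$\beta$, it is therefore at least its value $t(\nu,e)$ at $\beta=0$. For
$\beta\ne0$, the polynomial $g_\beta(\beta x)$ is the part of $\beta^\nu g$
of weight $n$. Rescaling $x$ does not change the slopes. So by (1), the
curves attached to $g_\beta(x^e)$ and $\beta^\nu f$ have the same
multiplicity. Every $\alpha\in\overline\F_p^{\,*}$ is of the form
$\beta^\nu$, and (2) follows.
\end{proof}

\subsection{Curves with first slope in a given interval}

\begin{proof}[Proof of Theorem \ref{T:dense}]
The sum of the reciprocals of the primes diverges. So for each odd squarefree
$v>1$ and each $\varepsilon>0$ there is $w$ as in Theorem \ref{T:limit}. By
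that theorem and Lemma \ref{L:primes}, $\theta_v$ lies in the closure of
$\{\lambda(d)\mid d>1,\ p\nmid d\}$. The same divergence shows that the
numbers $\varphi(v)/v=\prod_{r\mid v}(1-1/r)$ are dense in $[0,1]$, as one
sees by taking products of consecutive large primes. Hence the closure
contains $[\frac14,\frac12]$.

Given $e>1$ prime to $p$ and $n\ge2$, choose $\nu$ as in Example
\ref{Ex:geom}(2). Theorem \ref{T:criterion}, applied to $g=x^\nu$, gives
$\lambda(e\nu)=\lambda(e)/n$. So the closure contains
$[\frac1{4n},\frac1{2n}]$ for every $n\ge1$. These intervals cover
$(0,\frac12]$. By Proposition \ref{P:stick}, $\lambda(d)$ is the first slope
of $y^p-y=x^d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:families}]
By Theorem \ref{T:dense}, there is $e>1$ with $\lambda(e)/n\in J$. Choose
$\nu$ as in Example \ref{Ex:geom}(2). It is the only exponent of weight $n$
in $x^\nu+h(x)$, and $t(\nu,e)>0$. By Theorem \ref{T:criterion}, every curve
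in the family has first slope $\lambda(e)/n$, with multiplicity
$(p-1)t(\nu,e)$.
\end{proof}

\end{document}
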